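\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\bt}{\bar t}
\newcommand{\bA}{\bar A}
\newcommand{\bL}{\bar L}
\newcommand{\uL}{\underline{L}}
\newcommand{\one}{\bar 1}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large Sharp bounds under product and joint sensitivity models\\ in longitudinal studies}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
Consider the worst-case mean of a counterfactual outcome in a study with $K$ treatment periods, each subject to unmeasured confounding. Under the product sensitivity model of Tan (2025), only conservative bounds were available outside two boundary cases. We determine the sharp bound for all $K$ and all sensitivity parameters. We then construct a convex program whose value is the sharp bound if $K=2$, if the outcome is binary, or if the intermediate covariates have no atoms. For any bounded outcome, its excess over the sharp bound is at most of the order of the largest atom. This order is optimal, and the excess cannot be removed: for $K=3$ and discrete covariates, computing the sharp bound is NP-hard. Under the joint sensitivity model, we obtain in closed form the sharp bound on every contrast of static, dynamic or randomized strategies, when counterfactual covariates may not depend on future treatments.

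\paragraph{Key words and phrases.}
Convex duality; Dynamic treatment strategy; Marginal sensitivity model; Sharp bound; Time-varying confounding.

\section{Introduction}

When treatments are assigned repeatedly, the g-formula identifies the mean of a counterfactual outcome provided that no treatment is confounded given the recorded history (Robins 1986). The data cannot confirm this proviso. A sensitivity model replaces it by limits on the strength of confounding. The sharp bounds are then the extreme values of the mean that these limits and the observed distribution allow.

Tan (2025) extended the marginal sensitivity model to $K$ periods in three ways, called the primary, joint and product models. For a static strategy he represented the sharp bound under the first two by a convex program. Two problems remained. Under the product model he obtained two conservative bounds, shown to be exact in two boundary cases, and suggested that an exact unconstrained representation might not exist even for $K=2$. For treatment effects under the joint model, his proof of sharpness lets a counterfactual covariate depend on later treatments, and he noted that sharpness may fail once this is forbidden.

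We settle both problems. For the product model, Proposition~\ref{pro:exact} gives an exact formula. The main result, Proposition~\ref{pro:main}, gives a convex program that is always valid, is exact for two periods, binary outcomes or atomless covariates, and has an explicit error bound for bounded outcomes. One would like the program to be exact without any hypothesis. Proposition~\ref{pro:hard} shows that no representation of its kind can be. For treatment effects, Proposition~\ref{pro:multi} gives the sharp bound with dependence on later treatments forbidden.

\textbf{Related work.}\; The marginal sensitivity model is due to Tan (2006), and its sharp one-period bounds and their quantile duals to Dorn \& Guo (2023) and Tan (2022). Extremal shifts of distribution functions are used by Frauen et al.~(2023), and Wang (2026) composes two of them for transported effects. Bruns-Smith \& Zhou (2023) and Alvarez \& Ferrando (2026) obtain backward recursions for confounders without memory, a restriction not made here. Shen et al.~(2026) study incremental interventions under the primary model, with weights evaluated at the observed covariates, so that their target differs from ours. Ohnishi (2026) shows, in a different latent model, that subtracting bounds can be conservative for strategies with the same first treatment.

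Our proofs start from the dual functions and the minimax argument of Tan (2025). They also borrow realization plans from game theory (von Stengel 1996), the extreme-point proof of Lyapunov's theorem (Lindenstrauss 1966; see Dynkin \& Evstigneev 1976 for the conditional theorem), the idea of bounding a duality gap by counting fractional coordinates (Aubin \& Ekeland 1976), and the decomposition of comonotone sums (Denneberg 1994).

\textbf{Organization.}\; Section~\ref{sec:setup} describes the models. Sections~\ref{sec:two} and~\ref{sec:K} treat one strategy over $2$ and $K$ periods, and Section~\ref{sec:multi} treats several strategies. Examples and discussion follow in Sections~\ref{sec:num} and~\ref{sec:disc}. The proofs are in the Supplementary Material.

\section{Setup and sensitivity models}\label{sec:setup}

In period $k=0,\ldots,K-1$, a covariate vector $L_k$ is recorded and a binary treatment $A_k$ is then assigned. A real outcome $Y$ follows $A_{K-1}$. Write $\bL_k=(L_0,\ldots,L_k)$ and $\uL_k=(L_k,\ldots,L_{K-1})$, and likewise for other sequences. The variable $L_K$ and sequences ending at index $-1$ are empty. A static strategy $\ba\in\{0,1\}^K$ has counterfactuals $L_k^{\ba}$ and $Y^{\ba}$. We assume consistency: $L_k=L_k^{\ba}$ if $\bA_{k-1}=\ba_{k-1}$, and $Y=Y^{\ba}$ if $\bA_{K-1}=\ba$. The treatments and counterfactuals make up the full data.

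Until Section~\ref{sec:multi} we take $\ba=\one=(1,\ldots,1)$ and assume $\pi_k=P(A_k=1\mid\bA_{k-1}=\one,\bL_k)>0$. Let $P^g$ be the g-formula law of $(\bL_{K-1},Y)$. It draws $L_0$ from its observed law, $L_{k+1}$ from its observed law given $(\bA_k=\one,\bL_k)$, and $Y$ from its observed law given $(\bA_{K-1}=\one,\bL_{K-1})$. Let $\E$ be expectation under $P^g$ and $\E_k=\E(\cdot\mid\bL_k)$, so that $\E_K=\E_{K-1}$. We assume $\E|Y|<\infty$. Minimizations over functions are over integrable functions.

Given $(\bA_{k-1}=\one,\bL_k)$, consider the density of $(\uL_{k+1}^{\one},Y^{\one})$ among units with $A_k=0$ relative to units with $A_k=1$. It factors as $\gamma_k\lambda_k$. Here $\gamma_k=\gamma_k(\bL_{k+1})$ is the ratio for the next covariate, and $\lambda_k=\lambda_k(\bL_{K-1},Y)$ is the ratio for the later variables given that covariate. The \emph{joint model} requires $\Lambda_k^{-1}\le\gamma_k\lambda_k\le\Lambda_k$. The \emph{product model} requires
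\begin{equation}\label{eq:model}
\Gamma_k^{-1}\le\gamma_k\le\Gamma_k,\qquad \Lambda_k^{-1}\le\lambda_k\le\Lambda_k,\qquad k=0,\ldots,K-1.
\end{equation}
The parameters are finite and at least $1$, and $\Gamma_{K-1}=1$. Tan writes them as $\Lambda_{k,L_{k+1}}$ and $\Lambda_{k,Y}$.

Let $\mu_+$ be the supremum of $E(Y^{\one})$ over full-data distributions that satisfy \eqref{eq:model} and reproduce the observed distribution. Put
\[
W_k=\prod_{j=k}^{K-1}\{\pi_j+(1-\pi_j)\gamma_j\lambda_j\},\qquad W_K=1 .
\]
By backward induction, $W_k$ is the density of $(\uL_{k+1}^{\one},Y^{\one})$ given $(\bA_{k-1}=\one,\bL_k)$, relative to $P^g(\cdot\mid\bL_k)$. We use the following known reduction.

\begin{lem}[Tan 2025, Section 4.3 and Lemma 13]\label{lem:tan}
Functions $(\gamma,\lambda)$ in the ranges \eqref{eq:model} are the ratios of a full-data distribution reproducing the observed distribution if and only if
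\begin{equation}\label{eq:norm}
\E_k\gamma_k=1,\qquad \E_{k+1}(\lambda_kW_{k+1})=1,\qquad k=0,\ldots,K-1 .
\end{equation}
In that case $E(Y^{\one})=\E(W_0Y)$. Hence $\mu_+=\sup\E(W_0Y)$ subject to \eqref{eq:model} and \eqref{eq:norm}.
\end{lem}

For a distribution or survival function $S$, let $m(S)$ be its mean. Define
\begin{align*}
G_\Lambda(s)&=\min\{\Lambda s,\;1-(1-s)/\Lambda\},\\
\phi_\Lambda(z,q)&=\max_{\Lambda^{-1}\le\lambda\le\Lambda}\{\lambda z-(\lambda-1)q\}=q+\Lambda(z-q)^+-\Lambda^{-1}(q-z)^+,\\
\psi_k(z,c,q)&=\pi_kz+(1-\pi_k)\,c\,\phi_{\Lambda_k}(z,q),\qquad c>0 .
\end{align*}
Both $\phi_\Lambda$ and $\psi_k$ are increasing in $z$ and jointly convex in $(z,q)$. The function $\eta_k(z,q)=\psi_k(z,1,q)$ is Tan's $\eta_{k+}$.

\section{Sensitivity analysis for 2 periods}\label{sec:two}

With two periods, one choice of $\lambda_1$ makes the outcome stochastically largest for every history. It is therefore optimal whatever happens in period $0$, and the maximization can be done in stages.

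\begin{pro}\label{pro:two}
Let $K=2$, $S(y)=P^g(Y>y\mid\bL_1)$ and $S_1=\pi_1S+(1-\pi_1)G_{\Lambda_1}(S)$. For all $(\Gamma_0,\Lambda_0,\Lambda_1)$,
\begin{align}
\mu_+&=\min_{r}\ \E\big[\pi_0\,m(S_1)+(1-\pi_0)\,\phi_{\Gamma_0}\{m(G_{\Lambda_0}(S_1)),r\}\big]\label{eq:two-a}\\
&=\min_{r,q_0,q_1,\tilde q_1}\E\big[\pi_0\,\E_1\eta_1(Y,q_1)+(1-\pi_0)\,\phi_{\Gamma_0}\{\E_1\eta_1(\phi_{\Lambda_0}(Y,q_0),\tilde q_1),r\}\big],\label{eq:two-b}
\end{align}
where $r$ is a function of $L_0$, and $q_0,q_1,\tilde q_1$ are functions of $\bL_1$.
\end{pro}

The program \eqref{eq:two-b} is convex and unconstrained. Of the two bounds in Tan (2025, Proposition~3), $\mu_{\mathrm{v2}}$ is \eqref{eq:two-b} with the added restriction $\tilde q_1=q_1$, and
\[
\mu_{\mathrm{v1}}=\min_{r,q_0,q_1}\E\,\eta_1\big(\pi_0Y+(1-\pi_0)\phi_{\Gamma_0}\{\phi_{\Lambda_0}(Y,q_0),r\},\,q_1\big).
\]
Both can be strictly larger than $\mu_+$ at once; see Section~\ref{sec:num}.

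\section{Sensitivity analysis for $K$ periods}\label{sec:K}

\subsection{Exact formula}

Call $\gamma=(\gamma_0,\ldots,\gamma_{K-1})$ \emph{admissible} if $\Gamma_k^{-1}\le\gamma_k\le\Gamma_k$ and $\E_k\gamma_k=1$ for all $k$. For such $\gamma$, let $\mu(\gamma)$ be the supremum of $\E(W_0Y)$ over the $\lambda$ allowed by \eqref{eq:model} and \eqref{eq:norm}. Define conditional survival functions backward by
\begin{equation}\label{eq:S}
S_K(y)=P^g(Y>y\mid\bL_{K-1}),\qquad S_k=\E_k\{\pi_kS_{k+1}+(1-\pi_k)\gamma_kG_{\Lambda_k}(S_{k+1})\}.
\end{equation}
For functions $q_k=q_k(\bL_{k+1})$, define transformed outcomes forward by
\begin{equation}\label{eq:Z}
Z_0=Y,\qquad Z_{k+1}=\psi_k(Z_k,\gamma_k,q_k).
\end{equation}

\begin{pro}\label{pro:exact}
For every admissible $\gamma$, the supremum $\mu(\gamma)$ is attained and
\[
\mu(\gamma)=\E\,m(S_0)=\min_q\E Z_K .
\]
Consequently $\mu_+=\sup_\gamma\E\,m(S_0)$, over admissible $\gamma$.
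\end{pro}

This removes $\lambda$ and the coupled constraints in \eqref{eq:norm}. For a binary outcome the remaining maximization is also explicit.

\begin{cor}\label{cor:binary}
If $Y\in\{0,1\}$, then $\mu_+$ is attained and equals $\E s_0$, where $s_K=P^g(Y=1\mid\bL_{K-1})$ and
\[
s_k=\pi_k\E_ks_{k+1}+(1-\pi_k)\min_{r\in\mathbb R}\E_k\phi_{\Gamma_k}\{G_{\Lambda_k}(s_{k+1}),r\}.
\]
\end{cor}

\subsection{Convex representation}

For $K\ge3$ and a general outcome, no single $\gamma_1$ need maximize $S_1(y)$ at every $y$, and the best compromise depends on $\gamma_0$. We therefore let the dual variables remember whether each earlier $\gamma_k$ was at the top or the bottom of its range.

Let $b=(b_0,\ldots,b_{K-2})\in\{-1,1\}^{K-1}$. The variables of the program are functions $q_k^{\bb_k}(\bL_{k+1})$ and $r_k^{\bb_{k-1}}(\bL_k)$ for $k\le K-2$, together with $q_{K-1}^b(\bL_{K-1})$. Let $Z^b$ be the variable $Z_K$ in \eqref{eq:Z}, computed from these $q$'s with $\gamma_k=\Gamma_k^{b_k}$ for $k\le K-2$ and $\gamma_{K-1}=1$. Put $\kappa_k=\Gamma_k/(1+\Gamma_k)$ and $V_{K-1}^b=\E_{K-1}Z^b$. For $k=K-2,\ldots,0$ and $\beta\in\{-1,1\}^k$, put
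\begin{equation}\label{eq:V}
V_k^\beta=\E_k\max\big\{V_{k+1}^{(\beta,1)}-\kappa_kr_k^\beta,\ V_{k+1}^{(\beta,-1)}+(1-\kappa_k)r_k^\beta\big\}.
\end{equation}
Finally, let
\begin{equation}\label{eq:cvx}
\mu^*=\inf_{q,r}\ \E V_0 .
\end{equation}
Every step composes convex functions with nondecreasing convex ones, so \eqref{eq:cvx} is an unconstrained convex program. For fixed $K$ and data with finite support, it is a linear program of polynomial size.

Let $w_k$ be the smallest constant such that, almost surely, $P^g(L_k=l\mid\bL_{k-1})\le w_k$ for all $l$. Thus $w_k=0$ if one component of $L_k$ is continuously distributed given the past.

\begin{pro}\label{pro:main}
Let $K\ge2$, with arbitrary sensitivity parameters.
\begin{itemize}
\item[(i)] Always $\mu_+\le\mu^*$. Moreover, $\mu^*$ is the sharp bound for the study in which each of $L_1,\ldots,L_{K-1}$ is supplemented with an independent uniform variable.
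\item[(ii)] If $K=2$, or $Y$ is binary, or $w_1=\cdots=w_{K-2}=0$, then $\mu_+=\mu^*$, and the bound is attained by a full-data distribution.
\item[(iii)] If $Y$ takes values in an interval of length $R$, then
\[
0\le\mu^*-\mu_+\le R\sum_{k=0}^{K-3}(k+2)\,\Gamma_k\Big(\prod_{j<k}\Lambda_j\Big)w_{k+1}.
\]
\end{itemize}
\end{pro}

We make two remarks. First, every choice of $(q,r)$ gives a valid bound $\E V_0$, so misspecified working models for these functions lead only to conservative bounds. Second, by part (i), $\mu^*$ is the smallest valid bound that does not increase when pure noise is added to the covariates. A bound obtained by minimizing iterated expectations over all functions of the covariate history cannot increase in this way, because the functions may ignore the noise. Hence $\mu^*$ is at least as tight as every valid bound of that form, which is the form used in Tan (2025, Proposition~6).

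\subsection{Limits of convex representation}

The hypotheses in Proposition~\ref{pro:main}(ii) cannot be dropped. Three periods and three outcome values already suffice to show this.

\begin{pro}\label{pro:hard}
Let $K=3$, $\pi_0=\pi_1=\pi_2=1/2$, $\Gamma_0=\Gamma_1=\Lambda_0=2$ and $\Lambda_1=\Lambda_2=1$. Under $P^g$, let $L_0$ be constant and let $L_1$ have law $\omega$ on a finite set. Independently of $L_1$, let $(L_2,Y)$ equal $(0,2)$, $(1,0)$, $(1,3)$ with probabilities $1/2$, $1/4$, $1/4$. Then
\begin{equation}\label{eq:hard}
\mu_+=2+\frac1{16}\max_C\min\Big\{\omega(C),\frac{1-\omega(C)}2\Big\},\qquad \mu^*=2+\frac1{48},
\end{equation}
where $C$ ranges over subsets of the support of $L_1$. In particular:
\begin{itemize}
\item[(i)] $\mu_+$ is not concave in $\omega$, so it is not an infimum of functionals that are affine in the law of $L_1$;
\item[(ii)] for rational $\omega$, deciding whether $\mu_+\ge97/48$ is NP-hard;
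\item[(iii)] if $\omega$ is uniform on $n\equiv1\pmod 3$ points, then $\mu^*-\mu_+=w_1/48$.
\end{itemize}
\end{pro}

The objectives in \eqref{eq:two-b}, \eqref{eq:cvx} and the dual formulas of Tan (2025) are all affine in the law of $L_1$. Part (i) rules out an exact representation of this kind for general data. Part (ii) rules out any polynomial-time exact method unless $\mathrm{P}=\mathrm{NP}$. Part (iii) shows that the order in Proposition~\ref{pro:main}(iii) is optimal.

\section{Sensitivity analysis for multiple treatment strategies}\label{sec:multi}

Now assume $0<P(A_k=1\mid\bA_{k-1},\bL_k)<1$. As in Tan (2025, Section~6), impose the sensitivity model on each static strategy $\ba$, comparing $A_k\ne a_k$ with $A_k=a_k$. A superscript $\ba$ on $\E$, $\pi_k$ or $\psi_k$ means that $\ba$ replaces $\one$. We add the requirement of \emph{no anticipation}, which Tan calls unconditional consistency: $L_k^{\ba}$ depends on $\ba$ only through $\ba_{k-1}$. The target is
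\[
\vartheta=\sum_{\ba}E\,h^{\ba}(\bL_{K-1}^{\ba},Y^{\ba}),\qquad \E^{\ba}|h^{\ba}|<\infty .
\]
An average treatment effect has $h^{\ba}=y$ for one strategy, $-y$ for another, and $0$ for the rest. A dynamic or randomized strategy with assignment probabilities $d_k$ has $h^{\ba}=y\prod_kd_k(a_k\mid\ba_{k-1},\bar l_k)$. Differences of such strategies are included.

One recursion serves both models. For the joint model, let $I_k=\bL_k$ and $\gamma\equiv1$, with $\lambda_k$ now denoting the whole ratio. For the product model, let $I_k=\bL_{k+1}$, and let $\gamma$ consist of one admissible ratio $\gamma^{\ba_k}(\bL_{k+1})$ for each initial segment $\ba_k$. Let $M^{\ba}$ be the observed law of $h^{\ba}(\bL_{K-1},Y)$ given $(\bA_{K-1}=\ba,\bL_{K-1})$. For $k=K-1,\ldots,0$, define three conditional laws on $\mathbb R$.
\begin{itemize}
\item[(R1)] $N^{\ba_k}=\E^{\ba}(M^{\ba_k}\mid I_k)$ is the mixture of $M^{\ba_k}$ given $I_k$. Let $S$ be its survival function.
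\item[(R2)] $T^{\ba_k}$ has survival function $\E_k^{\ba}\{\pi_k^{\ba}S+(1-\pi_k^{\ba})\gamma^{\ba_k}G_{\Lambda_k}(S)\}$.
\item[(R3)] The quantile function of $M^{\ba_{k-1}}$ is the sum of those of $T^{(\ba_{k-1},0)}$ and $T^{(\ba_{k-1},1)}$.
\end{itemize}
The last law, $M^\emptyset$, depends only on $L_0$. Put $\vartheta(\gamma)=E\,m(M^\emptyset)$.

For the dual, take functions $q_k^{\ba_k}(I_k)$ and, for $k<j\le K-1$, functions $q_k^{\ba_j}(\bL_j)$ satisfying
\begin{equation}\label{eq:split}
q_k^{(\ba_{j-1},0)}+q_k^{(\ba_{j-1},1)}=q_k^{\ba_{j-1}} .
\end{equation}
Let $D(q)=\sum_{\ba}\E^{\ba}Z_K^{\ba}$, where $Z_0^{\ba}=h^{\ba}$ and $Z_{k+1}^{\ba}=\psi_k^{\ba}(Z_k^{\ba},\gamma^{\ba_k},q_k^{\ba})$. This is convex in $q$.

\begin{pro}\label{pro:multi}
In both models, $\vartheta(\gamma)=\min_qD(q)$ subject to \eqref{eq:split}. Under no anticipation, the sharp upper bound on $\vartheta$ is $\vartheta(1)$ in the joint model, where it is attained, and $\sup_\gamma\vartheta(\gamma)$ in the product model.
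\end{pro}

For the joint model, no optimization is needed. If $h^{\one}=y$ and all other $h^{\ba}$ vanish, then (R1)--(R3) reduce to
\[
S_k=\pi_k\E_kS_{k+1}+(1-\pi_k)G_{\Lambda_k}(\E_kS_{k+1}),
\]
and $\E\,m(S_0)$ is the value of the convex program in Tan (2025, Propositions~4 and~5).

\section{Numerical examples}\label{sec:num}

In both examples $K=2$, $L_0$ is constant, all treatment probabilities are $1/2$, and $\Gamma_0=\Lambda_0=\Lambda_1=2$.

\textbf{Product model.}\; Let $L_1$ be constant and $Y$ be Bernoulli$(1/4)$. Then $S_1(0)=3/8$, $G_2(3/8)=11/16$ and $G_2(11/16)=27/32$. Proposition~\ref{pro:two} gives $\mu_+=\frac12(\frac38+\frac{11}{16})$. Lemma~\ref{lem:tilt} below gives $\mu_{\mathrm{v1}}=\frac12(\frac38+\frac{27}{32})$. For $\mu_{\mathrm{v2}}$ and $q_0\in[0,1]$, the minimum over the other variables occurs at $q_1=q_0/2$ and equals $(36-q_0)/64$. This partial minimum is convex in $q_0$ and nondecreasing for $q_0\ge1$. Hence
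\[
\mu_+=34/64\ <\ \mu_{\mathrm{v2}}=35/64\ <\ \mu_{\mathrm{v1}}=39/64 .
\]

\textbf{Joint model.}\; Given $A_0=1$, let $L_1$ be Bernoulli$(1/2)$ and $Y=L_1$. Each of $E(Y^{1,1})$ and $E(Y^{1,0})$ has sharp range $[3/8,5/8]$. Subtraction gives $[-1/4,1/4]$ for their difference, which is sharp if anticipation is allowed (Tan 2025, Proposition~8). In (R3), however, the two quantile functions are the constants $L_1$ and $-L_1$. Under no anticipation the effect is therefore exactly $0$.

\section{Further discussion}\label{sec:disc}

\textbf{Sensitivity lower bounds.}\; All results give lower bounds when applied to $-Y$ or $-h^{\ba}$.

\textbf{Remaining questions.}\; The program \eqref{eq:cvx} has $2^{K-1}$ branches, and we do not know whether fewer suffice. Proposition~\ref{pro:main} concerns one strategy; for general contrasts under the product model we prove only the exact formula in Proposition~\ref{pro:multi}. All results are at the population level, and estimation is not addressed.

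\begin{center}{\bf\Large References}\end{center}

\begin{description}\setlength{\itemsep}{0pt}
\item Alvarez, A. and Ferrando, S.E. (2026) Sharp causal bounds for dynamic treatment regimes, arXiv:2609.06397.
\item Aubin, J.-P. and Ekeland, I. (1976) Estimates of the duality gap in nonconvex optimization, {\em Mathematics of Operations Research}, 1, 225--245.
\item Bruns-Smith, D. and Zhou, A. (2023) Robust fitted-Q-evaluation and iteration under sequentially exogenous unobserved confounders, arXiv:2302.00662.
\item Denneberg, D. (1994) {\em Non-Additive Measure and Integral}, Dordrecht: Kluwer.
\item Dorn, J. and Guo, K. (2023) Sharp sensitivity analysis for inverse propensity weighting via quantile balancing, {\em Journal of the American Statistical Association}, 118, 2645--2657.
\item Dynkin, E.B. and Evstigneev, I.V. (1976) Regular conditional expectations of correspondences, {\em Theory of Probability and Its Applications}, 21, 325--338.
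\item Frauen, D., Melnychuk, V., and Feuerriegel, S. (2023) Sharp bounds for generalized causal sensitivity analysis, {\em Conference on Neural Information Processing Systems}.
\item Karp, R.M. (1972) Reducibility among combinatorial problems, in {\em Complexity of Computer Computations}, New York: Plenum, 85--103.
\item Lindenstrauss, J. (1966) A short proof of Liapounoff's convexity theorem, {\em Journal of Mathematics and Mechanics}, 15, 971--972.
\item Ohnishi, Y. (2026) Sharp bounds for population and principal effects under latent sequential ignorability, arXiv:2610.14330.
\item Robins, J.M. (1986) A new approach to causal inference in mortality studies with a sustained exposure period, {\em Mathematical Modelling}, 7, 1393--1512.
\item Shen, S., Bacak, V., and Kennedy, E.H. (2026) Sensitivity analysis for incremental effects, with application to a study of victimization \& offending, arXiv:2601.17779.
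\item Sion, M. (1958) On general minimax theorems, {\em Pacific Journal of Mathematics}, 8, 171--176.
\item Tan, Z. (2006) A distributional approach for causal inference using propensity scores, {\em Journal of the American Statistical Association}, 101, 1619--1637.
\item Tan, Z. (2022) Model-assisted sensitivity analysis for treatment effects under unmeasured confounding via regularized calibrated estimation, arXiv:2209.11383.
\item Tan, Z. (2025) Sensitivity models and bounds under sequential unmeasured confounding in longitudinal studies, {\em Biometrika}, 112, asae044. Numbered results are cited from arXiv:2308.15725 (August 2023).
\item von Stengel, B. (1996) Efficient computation of behavior strategies, {\em Games and Economic Behavior}, 14, 220--246.
\item Wang, P. (2026) Nested sensitivity envelopes for transported quantile treatment effects, arXiv:2605.09264.
\end{description}

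\clearpage
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{lem}{0}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelem}{S\arabic{lem}}

\begin{center}{\Large Supplementary Material}\end{center}

\section{Technical details: Preparation}

The first lemma is the known one-period solution (Dorn \& Guo 2023; Tan 2022). We apply it to regular conditional distributions, for which $t$ and $\check\lambda$ are measurable in the conditioning variable.

\begin{lem}\label{lem:tilt}
Let $\nu$ be a law on $\mathbb R$ with finite mean and survival function $S$, and let $t$ be its lower $\Lambda/(1+\Lambda)$-quantile. There is a function $\check\lambda$ with values in $[\Lambda^{-1},\Lambda]$ and $\int\check\lambda\,d\nu=1$ that equals $\Lambda$ above $t$ and $\Lambda^{-1}$ below $t$. The law $\check\lambda\nu$ has survival function $G_\Lambda(S)$. For nondecreasing integrable $f$,
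\[
\max_\lambda\int\lambda f\,d\nu=\int\check\lambda f\,d\nu=\int\phi_\Lambda(f,f(t))\,d\nu=\min_{q\in\mathbb R}\int\phi_\Lambda(f,q)\,d\nu,
\]
where $\lambda$ ranges over functions with values in $[\Lambda^{-1},\Lambda]$ and mean $1$. Also $|t|\le(1+\Lambda)\int|y|\,d\nu$.
\end{lem}

\begin{proof}
We have $\nu(t,\infty)\le1/(1+\Lambda)\le\nu[t,\infty)$. Hence the mean of $\check\lambda$ is at most $1$ if $\check\lambda(t)=\Lambda^{-1}$ and at least $1$ if $\check\lambda(t)=\Lambda$, and some value in between makes it $1$. The survival function of $\check\lambda\nu$ is $\Lambda S(y)$ for $y\ge t$ and $1-\{1-S(y)\}/\Lambda$ for $y<t$, which is $G_\Lambda(S(y))$. Next, $\lambda f\le\phi_\Lambda(f,q)+(\lambda-1)q$, with equality for $\lambda=\check\lambda$ and $q=f(t)$. Integration gives the display. The last claim is Markov's inequality.
\end{proof}

We call $\check\lambda$ the \emph{upper tilt} of $\nu$ and $t$ its \emph{threshold}. The second lemma is a conditional Lyapunov theorem that allows atoms.

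\begin{lem}\label{lem:round}
Let $X,L$ be random vectors such that, almost surely, $P(L=l\mid X)\le w$ for all $l$. Let $f_1,\ldots,f_d$ be integrable functions of $(X,L)$, and let $\theta(X,L)\in[0,1]$. Then there is $\theta'(X,L)\in[0,1]$ such that, almost surely,
\[
E(\theta'f_j\mid X)=E(\theta f_j\mid X)\quad(j=1,\ldots,d),\qquad P(0<\theta'<1\mid X)\le dw .
\]
\end{lem}

\begin{proof}
The functions with values in $[0,1]$ that satisfy the $d$ equalities form a nonempty, convex, weak$^*$ compact subset of $L^\infty$. By the Krein--Milman theorem it has an extreme point $\theta'$. Suppose that the inequality fails for $\theta'$. Then for some $\epsilon>0$, the event $D=\{\epsilon\le\theta'\le1-\epsilon\}$ has $p=P(D\mid X)>dw$ on an event $F\in\sigma(X)$ of positive probability.

By a Borel isomorphism we may take $L$ to be real. Put $H(l)=P(D,L\le l\mid X)$. Its jumps are at most $w$, so $x-w\le P(D,H(L)\le x\mid X)\le x$ for $0\le x<p$. On $F$, let $u=(w+p/d)/2$ and
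\[
D_i=D\cap\{iu<H(L)\le(i+1)u\}\quad(0\le i<d),\qquad D_d=D\cap\{H(L)>du\}.
\]
These events are disjoint. Their conditional probabilities are at least $u-w>0$ for $i<d$, and at least $p-du>0$ for $i=d$.

The $d\times(d+1)$ matrix with entries $E(f_j1_{D_i}\mid X)$ has a unit null vector $c(X)$. A measurable choice is the normalized first nonzero column of the projection onto the null space. Then $g=\epsilon1_F\sum_ic_i1_{D_i}$ is nonzero, and both $\theta'+g$ and $\theta'-g$ lie in the convex set. This contradicts extremality.
\end{proof}

\section{Technical details: Proofs for Sections \ref{sec:two} and \ref{sec:K}}

\subsection{Proof of Proposition~\ref{pro:exact} and Corollary~\ref{cor:binary}}

Let $(\gamma,\lambda)$ satisfy \eqref{eq:model} and \eqref{eq:norm}. Backward induction gives $\E_kW_k=1$. By the definition of $\phi_\Lambda$,
\begin{equation}\label{eq:step}
W_kZ_k\le W_{k+1}Z_{k+1}+(1-\pi_k)\gamma_k\,W_{k+1}(\lambda_k-1)q_k .
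\end{equation}
The last term has conditional mean zero given $\bL_{k+1}$, by \eqref{eq:norm}. Hence $\E(W_0Y)\le\E Z_K$ for every $q$.

Now choose $\lambda_k$ to be the upper tilt, with parameter $\Lambda_k$ and threshold $t_k(\bL_{k+1})$, of the law with survival function $S_{k+1}$. By Lemma~\ref{lem:tilt} and backward induction, \eqref{eq:norm} holds and $\E_k\{W_k1(Y>y)\}=S_k(y)$. Thus $\E(W_0Y)=\E\,m(S_0)$.

Choose the $q_k$ in forward order. Given $\bL_k$, the variable $Z_k$ is an increasing function of $Y$, and we let $q_k$ be the value of this function at $t_k$. Then \eqref{eq:step} is an equality, so $\E Z_K=\E(W_0Y)$. The weights $W_k$ are bounded by a constant depending only on the sensitivity parameters. Hence $|t_k|\le C\,\E_{k+1}|Y|$ for such a constant $C$, and the $q_k$ are integrable. This proves the proposition.

If $Y$ is binary, then $m(S_0)=S_0(0)$. As $G_\Lambda$ is increasing, Lemma~\ref{lem:tilt} and backward induction give $S_k(0)\le s_k$ for all admissible $\gamma$. Equality holds when $\gamma_k$ is the upper tilt, with parameter $\Gamma_k$, of the law of $G_{\Lambda_k}(s_{k+1})$ given $\bL_k$. This proves the corollary. \qed

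\subsection{Proof of Proposition~\ref{pro:two}}

Since $\gamma_1=1$, the function $S_1$ in \eqref{eq:S} is the one in the statement, and
\[
\mu(\gamma)=\E\{\pi_0m(S_1)+(1-\pi_0)\gamma_0\,m(G_{\Lambda_0}(S_1))\}.
\]
Maximizing over $\gamma_0$ by Lemma~\ref{lem:tilt} gives \eqref{eq:two-a}.

Let $\nu_1$ be the law with survival function $S_1$. By the same lemma, $\min_q\E_1\eta_1(f(Y),q)=\int f\,d\nu_1$ for nondecreasing $f$. The choice $f(y)=y$ gives $m(S_1)$. The choice $f=\phi_{\Lambda_0}(\cdot,q_0)$, followed by minimization over $q_0$, gives $m(G_{\Lambda_0}(S_1))$. As $\phi_{\Gamma_0}$ is increasing in its first argument, these pointwise minimizers also solve \eqref{eq:two-b}. \qed

\subsection{Proof of Proposition~\ref{pro:main}}

\textbf{Step 1: a randomized problem.}\;
A \emph{policy} $\theta$ is a family of functions $\theta_k^\beta(\bL_{k+1})\in[0,1]$, for $k\le K-2$ and $\beta\in\{-1,1\}^k$, with $\E_k\theta_k^\beta=1-\kappa_k$. Write $\theta_k^\beta(1)=\theta_k^\beta$ and $\theta_k^\beta(-1)=1-\theta_k^\beta$.

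Attach to $L_{k+1}$ a coin $B_k\in\{-1,1\}$ that equals $1$ with probability $\theta_k^{\bar B_{k-1}}(\bL_{k+1})$. The coins do not alter the $\pi_k$ or the conditional laws of later covariates and of $Y$. This description defines conditional expectations given every coin history, including histories of probability zero.

In this enlarged study $\gamma_k=\Gamma_k^{B_k}$ is admissible, because $(1-\kappa_k)\Gamma_k+\kappa_k\Gamma_k^{-1}=1$. Let $\mu[\theta]$ be the corresponding value in Proposition~\ref{pro:exact}. The recursion \eqref{eq:S} becomes $S_{K-1}^b=S_{K-1}$ and
\begin{equation}\label{eq:Sb}
S_k^\beta=\E_k\sum_{c=\pm1}\theta_k^\beta(c)\big\{\pi_kS_{k+1}^{(\beta,c)}+(1-\pi_k)\Gamma_k^c\,G_{\Lambda_k}(S_{k+1}^{(\beta,c)})\big\}.
\end{equation}
Every admissible $\gamma$ of the original study can be written as $\gamma_k=\theta_k\Gamma_k+(1-\theta_k)\Gamma_k^{-1}$ for a policy that does not depend on $\beta$; take $\theta_k=1/2$ if $\Gamma_k=1$. For this policy \eqref{eq:Sb} reduces to \eqref{eq:S}. Therefore $\mu_+\le\sup_\theta\mu[\theta]$.

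\textbf{Step 2: duality.}\;
We show that $\mu^*=\max_\theta\mu[\theta]$. Put $p^{\bb_k}=\prod_{j\le k}\theta_j^{\bb_{j-1}}(b_j)$, a function of $\bL_{k+1}$. These functions are nonnegative and satisfy $p^\emptyset=1$ and
\[
p^{(\beta,1)}+p^{(\beta,-1)}=p^\beta,\qquad \E_kp^{(\beta,1)}=(1-\kappa_k)p^\beta\qquad(\beta\in\{-1,1\}^k).
\]
Conversely, every such family comes from a policy: take $\theta_k^\beta=p^{(\beta,1)}/p^\beta$ where $p^\beta>0$, and $1-\kappa_k$ elsewhere. The set of these families is convex and weak$^*$ compact in a finite product of $L^\infty$ spaces.

Let $\mathcal L(p,q)=\sum_b\E(p^bZ^b)$. Proposition~\ref{pro:exact} gives $\mu[\theta]=\min_q\mathcal L(p,q)$. The minimizer is $P^g$-integrable on every branch $b$, by the uniform bound on $t_k$ in that proof. The function $\mathcal L$ is affine and weak$^*$ continuous in $p$, and convex and $L^1$-continuous in $q$. By the minimax theorem of Sion (1958),
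\begin{equation}\label{eq:minimax}
\max_p\inf_q\mathcal L(p,q)=\inf_q\max_p\mathcal L(p,q).
\end{equation}
The outer maximum is attained because $\inf_q\mathcal L(p,q)$ is upper semicontinuous in $p$.

Fix $q$. For any policy and any $r$, the variable $\{-\kappa_k\theta_k^\beta+(1-\kappa_k)(1-\theta_k^\beta)\}r_k^\beta$ has conditional mean zero given $\bL_k$. Hence, by \eqref{eq:V},
\[
\E_k\big\{\theta_k^\beta V_{k+1}^{(\beta,1)}+(1-\theta_k^\beta)V_{k+1}^{(\beta,-1)}\big\}\le V_k^\beta .
\]
Equality holds for the following choice, made in backward order. Let $r_k^\beta$ be the lower conditional $\kappa_k$-quantile of $V_{k+1}^{(\beta,1)}-V_{k+1}^{(\beta,-1)}$ given $\bL_k$, which is integrable. Let $\theta_k^\beta$ be $1$ where the difference exceeds $r_k^\beta$ and $0$ where it is smaller, with the value at ties chosen so that $\E_k\theta_k^\beta=1-\kappa_k$. It follows that $\max_p\mathcal L(p,q)=\min_r\E V_0$. By \eqref{eq:minimax}, $\max_\theta\mu[\theta]=\mu^*$. With Step~1, this gives $\mu_+\le\mu^*$.

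\textbf{Step 3: an optimal policy with little randomization.}\;
Take an optimal policy, and hold fixed the ratios $\lambda$ constructed for it in the proof of Proposition~\ref{pro:exact}. They satisfy \eqref{eq:norm} in the enlarged study for every coin history. Fix $k\le K-3$ and $\beta\in\{-1,1\}^k$, and consider changing the single function $\theta_k^\beta$.

The normalization of $\lambda_j$ for $j\ge k$ is conditional on $B_k$, so it does not involve $\theta_k^\beta$. The objective and the normalizations of $\lambda_0,\ldots,\lambda_{k-1}$ are expectations, given no more than $(\bL_k,\bar B_{k-1})$, of the $k+1$ variables
\[
W_0Y,\quad\lambda_0W_1,\quad\ldots,\quad\lambda_{k-1}W_k .
\]
For each of these variables, let $f^c$ be its conditional mean given $\bL_{k+1}$ and $\bar B_k=(\beta,c)$. Then $\theta_k^\beta$ enters its expectation only through $\E_k\{\theta_k^\beta(f^1-f^{-1})\}$. Together with $\E_k\theta_k^\beta$, there are $k+2$ conditional means to preserve.

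By Lemma~\ref{lem:round}, we can replace $\theta_k^\beta$, without changing feasibility or the objective, by a function satisfying
\begin{equation}\label{eq:frac}
P^g(0<\theta_k^\beta<1\mid\bL_k)\le(k+2)w_{k+1}.
\end{equation}
Doing this for one pair $(k,\beta)$ at a time yields a policy with $\mu[\theta]=\mu^*$ that satisfies \eqref{eq:frac} for all $k\le K-3$ and all $\beta$.

\textbf{Step 4: removing the coins.}\;
For this policy define signs $\beta_k\in\{-1,1\}^k$, functions of $\bL_k$, as follows. Let $\beta_0$ be empty and put $\hat\theta_k=\theta_k^{\beta_k}$. Let $\beta_{k+1}=(\beta_k,1)$ if $\hat\theta_k=1$, and $\beta_{k+1}=(\beta_k,-1)$ otherwise. Put $\gamma_k=\hat\theta_k\Gamma_k+(1-\hat\theta_k)\Gamma_k^{-1}$. Since $\beta_k$ depends only on $\bL_k$, we have $\E_k\hat\theta_k=1-\kappa_k$. Thus $\gamma$ is admissible in the original study, and \eqref{eq:frac} holds for $\hat\theta_k$.

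Let $S_k$ be given by \eqref{eq:S} for this $\gamma$. Fix $y$, and let $\delta_k$ be the essential supremum of $|S_k(y)-S_k^{\beta_k}(y)|$. Since $S_{K-1}^b$ does not depend on $b$, the recursions \eqref{eq:S} and \eqref{eq:Sb} agree at $k=K-2$. Hence $\delta_{K-2}=0$.

For $k\le K-3$, compare the expressions inside $\E_k$ in the two recursions. Where $\hat\theta_k\in\{0,1\}$, they differ by at most $\{\pi_k+(1-\pi_k)\gamma_k\Lambda_k\}\delta_{k+1}$, because $G_{\Lambda_k}$ is $\Lambda_k$-Lipschitz. This bound has conditional mean at most $\Lambda_k\delta_{k+1}$. Elsewhere both expressions lie in $[0,\Gamma_k]$. Therefore
\[
\delta_k\le\Lambda_k\delta_{k+1}+(k+2)\Gamma_kw_{k+1},\qquad\text{so}\qquad
\delta_0\le\sum_{k=0}^{K-3}(k+2)\Gamma_k\Big(\prod_{j<k}\Lambda_j\Big)w_{k+1}.
\]
Integrating over $y$ bounds $\mu^*-\mu(\gamma)$ and proves (iii). If $K=2$ or $w_1=\cdots=w_{K-2}=0$, then $\delta_0=0$ for every $y$. In that case $\mu(\gamma)=\mu^*$, whether or not $Y$ is bounded, and Proposition~\ref{pro:exact} and Lemma~\ref{lem:tan} give attainment.

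\textbf{Step 5: added noise and binary outcomes.}\;
Use a circle to mark the study with uniform variables $U_1,\ldots,U_{K-1}$ added. In that study the coins of an optimal policy can be realized by setting $B_k=1$ when $U_{k+1}\le\theta_k^{\bar B_{k-1}}$. The recursion \eqref{eq:S} for $\gamma_k=\Gamma_k^{B_k}$ is then \eqref{eq:Sb}, so $\mu_+^\circ\ge\mu^*$. Conversely $\mu_+^\circ\le\mu^{*\circ}\le\mu^*$, by Step~2 and because $(q,r)$ may ignore the noise. This completes (i).

For binary $Y$, the recursion in Corollary~\ref{cor:binary} is unaffected by the noise. Hence $\mu_+=\mu_+^\circ=\mu^*$, which completes (ii). \qed

\subsection{Proof of Proposition~\ref{pro:hard}}

Let $x=x(L_1)=\E_1\{(1+\gamma_1)1(L_2=1)\}/2$. Admissible choices of $\gamma_1$ give exactly the values $x\in[3/8,5/8]$, separately for each value of $L_1$. By \eqref{eq:S}, $S_1$ equals $1-x/2$ on $[0,2)$ and $x/2$ on $[2,3)$. Since $x/2<1/3<1-x/2$, the function $G_2(S_1)$ equals $1-x/4$ and $x$ on these intervals. Thus $m(S_1)=2-x/2$ and $m(G_2(S_1))=2+x/2$. Using $\E\gamma_0=1$,
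\[
\mu(\gamma)=\tfrac12\E\{2-x/2+\gamma_0(2+x/2)\}=2+\tfrac14\E\{(x-\tfrac12)(\gamma_0-1)\}.
\]
The maximum over $x$ is $2+\E|\gamma_0-1|/32$. With $C=\{\gamma_0>1\}$,
\[
\tfrac12\E|\gamma_0-1|=\E(\gamma_0-1)^+=\E(1-\gamma_0)^+\le\min\{\omega(C),(1-\omega(C))/2\}.
\]
For each set $C$, the right side is achieved by an admissible $\gamma_0$ that is constant on $C$ and on its complement. This proves the formula for $\mu_+$. The minimum is at most $1/3$, with equality only if $\omega(C)=1/3$. The same calculation applies after noise is added, and a set of probability $1/3$ then exists. Proposition~\ref{pro:main}(i) gives $\mu^*=2+1/48$.

(i) The value of $\mu_+$ is $2+1/48$ at $\omega=(1/3,2/3)$ and at $(2/3,1/3)$, but $2+1/64$ at their midpoint. An infimum of affine functions is concave.

(ii) Given positive integers $x_1,\ldots,x_n$ with sum $2s$, it is NP-hard to decide whether some of them sum to $s$ (Karp 1972). Take $\omega=(x_1,\ldots,x_n,3s,7s)/(12s)$. A set of probability $1/3$ must omit the last atom, include the one before it, and include integers $x_i$ with sum $s$. So $\mu_+\ge97/48$ exactly when such integers exist.

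(iii) For $n=3j+1$, the maximum in \eqref{eq:hard} is $j/n=1/3-1/(3n)$, and $w_1=1/n$. \qed

\section{Technical details: Proof of Proposition~\ref{pro:multi}}

Fix $\gamma$. We show that $\vartheta\le D(q)$ for every allowed full-data distribution and every $q$, that $D(q)=\vartheta(\gamma)$ for one $q$, and that $\vartheta=\vartheta(\gamma)$ for one allowed distribution. In the product model, ``allowed'' includes having covariate ratios $\gamma$. Under no anticipation the covariate ratio in period $k$ depends only on $\ba_k$, so taking the supremum over $\gamma$ then proves the proposition.

\textbf{Step 1: upper bound.}\;
Let $Q$ be allowed. Then $\vartheta=\sum_{\ba}\E^{\ba}(W_0^{\ba}h^{\ba})$, and \eqref{eq:step} holds for each strategy. The conditional mean $\E^{\ba}\{W_{k+1}^{\ba}(\lambda_k^{\ba}-1)q_k^{\ba}\mid I_k\}$ is the difference between two $Q$-means of $q_k^{\ba}(\bL_{K-1}^{\ba})$. Both are taken given $\bA_{k-1}=\ba_{k-1}$ and the counterfactual value of $I_k$, the first given $A_k\ne a_k$ and the second given $A_k=a_k$.

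By \eqref{eq:split} and no anticipation, the sum of $q_k^{\ba}(\bL_{K-1}^{\ba})$ over the strategies extending $\ba_k$ equals $q_k^{\ba_k}(I_k)$. The differences therefore sum to zero over these strategies. The factor $(1-\pi_k^{\ba})\gamma^{\ba_k}$ and the g-formula law of $I_k$ are common to them. Hence the last terms in \eqref{eq:step} contribute zero in total, and $\vartheta\le D(q)$.

\textbf{Step 2: a dual solution.}\;
Let $F_0^{-1},F_1^{-1}$ be quantile functions. There are nondecreasing functions $\sigma_0,\sigma_1$ with $\sigma_0(z)+\sigma_1(z)=z$ and $\sigma_a\{F_0^{-1}(u)+F_1^{-1}(u)\}=F_a^{-1}(u)$ for $0<u<1$ (Denneberg 1994). An explicit pair, measurable in any conditioning variable, is
\[
\sigma_0(z)=\sup_u\min\{F_0^{-1}(u),z-F_1^{-1}(u)\},\qquad \sigma_1(z)=\inf_u\max\{z-F_0^{-1}(u),F_1^{-1}(u)\}.
\]
Applying this in (R3) gives maps $\sigma^{\ba_j}$, depending on $\bL_j$, that carry $M^{\ba_{j-1}}$ to $T^{\ba_j}$. Let $t_k^{\ba_k}$ be the threshold of $N^{\ba_k}$ for the parameter $\Lambda_k$, and put $t_k^{\ba_j}=\sigma^{\ba_j}(t_k^{\ba_{j-1}})$ for $j>k$. Each $\sigma_a$ is $1$-Lipschitz and sends the sum of the two medians to one of them. By Markov's inequality, all these thresholds are integrable.

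Define $\Phi_0(z)=z$ and
\[
\Phi_{k+1}(z;\bt_k)=\psi_k^{\ba}\big(\Phi_k(z;\bt_{k-1}),\,\gamma^{\ba_k},\,\Phi_k(t_k;\bt_{k-1})\big).
\]
The function $\Phi_k$ is increasing in $z$, and its coefficients depend only on $(\ba_{k-1},\bL_k)$. On each of the regions $z\ge t_k$ and $z\le t_k$, $\Phi_{k+1}$ is a fixed linear combination of $\Phi_k(z;\bt_{k-1})$ and $\Phi_k(t_k;\bt_{k-1})$. Since $\sigma_0$ and $\sigma_1$ preserve weak order, induction on $k$ gives
\begin{equation}\label{eq:add}
\Phi_k(z;\bt_{k-1})=\sum_{a=0,1}\Phi_k\big(\sigma_a(z);\sigma_a(\bt_{k-1})\big),
\end{equation}
with $\sigma_a$ applied coordinatewise.

Put $q_k^{\ba_j}=\Phi_k(t_k^{\ba_j};\bt_{k-1}^{\ba_j})$ for $j\ge k$. By \eqref{eq:add} these functions satisfy \eqref{eq:split}, and by construction $Z_K^{\ba}=\Phi_K(h^{\ba};\bt_{K-1}^{\ba})$. Let
\[
D_k=\sum_{\ba_{k-1}}\E^{\ba}\int\Phi_k(z;\bt_{k-1}^{\ba_{k-1}})\,dM^{\ba_{k-1}}(z),
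\]
so that $D_K=D(q)$ and $D_0=\vartheta(\gamma)$. The integrand in $D_{k+1}$ depends on the covariates only through $I_k$, so $M^{\ba_k}$ may be replaced there by $N^{\ba_k}$. By Lemma~\ref{lem:tilt} and (R2),
\[
\E_k^{\ba}\int\Phi_{k+1}(z;\bt_k^{\ba_k})\,dN^{\ba_k}
=\int\Phi_k(z;\bt_{k-1}^{\ba_k})\,dT^{\ba_k}
=\int\Phi_k\big(\sigma^{\ba_k}(z);\sigma^{\ba_k}(\bt_{k-1}^{\ba_{k-1}})\big)\,dM^{\ba_{k-1}}.
\]
Summing over $a_k$ and using \eqref{eq:add} gives $D_{k+1}=D_k$. Hence $D(q)=\vartheta(\gamma)$.

If only $h^{\one}$ is nonzero, we may take $\sigma_0=0$ along $\one$. In the joint model $q_k^{\one}$ then depends only on $\bL_k$, and the other strategies contribute zero. The minimum of $D$ is thus attained within the class of functions used in Tan (2025, Proposition~4), as claimed after Proposition~\ref{pro:multi}.

\textbf{Step 3: a full-data distribution attaining the bound.}\;
For a history $v=(\ba_{k-1},\bar l_k)$, let $X=(X^0,X^1)$ collect the later counterfactuals of all strategies extending $\ba_{k-1}$. Here $X^a$ belongs to the strategies with $a_k=a$, and it contains one covariate for each initial segment, so no anticipation holds. Let $H^a$ be the sum of $h^{\ba}$ over these strategies. By backward induction we construct a law $Q_v$ for $(A_k,\ldots,A_{K-1},X)$ and an auxiliary law $C_v$ for $X$ such that:
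\begin{itemize}
\item[(a)] $Q_v$ reproduces the observed conditional law given $v$ and satisfies the sensitivity model from period $k$ on;
\item[(b)] for each strategy, $(\uL_{k+1}^{\ba},Y^{\ba})$ has the same law under $Q_v$ and $C_v$;
\item[(c)] under $C_v$, the sum $H^0+H^1$ has law $M^{\ba_{k-1}}$.
\end{itemize}

For $a=0,1$, draw the next covariate from its observed law given $(v,A_k=a)$, reaching a history $v'$. Continuing with $Q_{v'}$ defines a law $Q^a$ for the later treatments and $X^a$. Continuing with $C_{v'}$ defines a law $C^a$ for $X^a$. If $k=K-1$, let both be the observed law of $Y$ given $(v,A_k=a)$. Write $\ba_k=(\ba_{k-1},a)$. By (c) at $v'$, the law of $H^a$ given $I_k$ under $C^a$ is $N^{\ba_k}$. Let $\check\lambda^a$ be the upper tilt of that law with parameter $\Lambda_k$, and let $\tilde C^a$ have density $\gamma^{\ba_k}\check\lambda^a(H^a)$ relative to $C^a$.

To define $Q_v$, draw $A_k$ from its observed law. If $A_k=a$, draw the later treatments and $X^a$ from $Q^a$, and independently draw $X^{1-a}$ from $\tilde C^{1-a}$. The observed law and the restrictions after period $k$ are inherited from the laws $Q_{v'}$.

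Consider a strategy with $a_k=a$. By (b) at $v'$, its counterfactuals have their $C^a$-law given $A_k=a$, and by construction they have their $\tilde C^a$-law given $A_k\ne a$. Their density ratio is therefore $\gamma^{\ba_k}$ times a conditional mean of $\check\lambda^a$. This second factor lies in $[\Lambda_k^{-1},\Lambda_k]$ and has mean $1$ given $I_k$. This proves (a).

Under the mixture $\pi_k^{\ba}C^a+(1-\pi_k^{\ba})\tilde C^a$, the variable $H^a$ has law $T^{\ba_k}$, by Lemma~\ref{lem:tilt}. To define $C_v$, generate $H^0$ and $H^1$ from one uniform variable through their quantile functions. Then draw each $X^a$ from its mixture conditionally on $H^a$. The marginals of $C_v$ are the two mixtures, which gives (b), and (R3) gives (c).

At $k=0$, draw $L_0$ from its observed law and the rest from $Q_v$. This distribution is allowed by (a). By (b) and (c), it has $\vartheta=E\,m(M^\emptyset)=\vartheta(\gamma)$. \qed

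\end{document}
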